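\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\En}{\mathbf{\Theta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{Rigidity of Closed $p$-Elastic Hypersurfaces in $\mathbb{S}^{n+1}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We classify, for every $p\in\mathbb{R}$ and every $n\geq1$, the closed embedded strictly convex hypersurfaces of $\Sp^{n+1}$ which are critical for the integral of the $p$-th power of the Gauss--Kronecker curvature. They exist only if $p\in(0,1)$, and they are the round spheres of Euclidean radius $\sqrt{1-p}$. No symmetry, pinching or stability is assumed. Critical points at fixed enclosed volume are also round if $1/(n+2)\leq p\leq 1/2$, or if $1/(n+2)\leq p<1$ and the Lagrange multiplier is non-negative. This covers the spherical floating area and the area of the second fundamental form. The exponent $1/(n+2)$ is sharp.
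\\

\noindent\emph{Keywords:} convex hypersurfaces, floating area, $p$-elastic energy, rigidity.
\end{abstract}

\section{Introduction}

Few geometric variational problems are older than the one attached to the energies $\int_\gamma\kappa^p\,ds$, where $\kappa$ is the curvature of a curve $\gamma$. They were proposed by D. Bernoulli to L. Euler in 1738, and their critical points are known today as $p$-elastic curves. The exponent $p=2$ gives the bending energy, while $p=1/2$ and $p=1/3$ were studied by W. Blaschke. We refer to \cite{GPT} for this history.

In the plane, scaling excludes closed critical curves unless $p=1$, and so attention has turned to the sphere. Closed elastic curves in $\Sp^2$ were classified by Langer and Singer \cite{LS}, and other exponents were considered in \cite{AGM,AGP,MOP}. Gruber, P\'ampano and Toda \cite{GPT} proved that every $p\in(0,1)$ admits infinitely many non-circular closed $p$-elastic curves. Their numerical experiments indicated that none of these curves is simple. For $p=1/2$ this is shown in \cite{AGP}, and for $p=1/3$ in \cite{YQ}. When $p=1-1/k$ with $k\geq2$ an integer, these curves generate rotational minimal hypersurfaces, and the assertion goes back to Otsuki \cite{O}. All these results rest on the integrability of the Euler--Lagrange equation.

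The same energies have a long history in higher dimensions. For a strictly convex hypersurface $\Sigma$ of dimension $n$, with Gauss--Kronecker curvature $K$, they read
$$\En_p(\Sigma):=\int_\Sigma K^p\,d\sigma\,.$$
In Euclidean space $\En_{1/(n+2)}$ is Blaschke's affine surface area. There, for $p\in(0,1)$, the Euler--Lagrange equation at fixed volume can be integrated, and it says that $K^p$ is proportional to a support function. Its closed solutions are ellipsoids when $p=1/(n+2)$, by a classical theorem of affine geometry. They are round spheres when $p>1/(n+2)$, by the theorem of Brendle, Choi and Daskalopoulos \cite{BCD}. Non-round solutions exist for small exponents \cite{A}.

In $\Sp^{n+1}$ two exponents have received particular attention. The energy $\En_{1/2}$ is the area of the second fundamental form, and its critical points are called II-minimal. Haesen and Verpoort \cite{HV} gave examples, and they characterized round spheres by pointwise inequalities involving the first variation of this energy. For the Euclidean case see \cite{V}.

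The energy $\En_{1/(n+2)}$ is the floating area of Besau and Werner \cite{BW1}, the spherical counterpart of affine surface area. Isoperimetric problems for it and for the other powers are studied in \cite{BW2}. Yang and Qu \cite{YQ} arrived at the same energy from equi-centro-affine geometry. They classified its closed critical points when $n=1$, and its compact isoparametric critical points in general.

These works lead to a common question: must a closed, embedded, strictly convex critical point of $\En_p$ in $\Sp^{n+1}$ be round? For $n\geq2$ the Euler--Lagrange equation is a non-linear partial differential equation of fourth order, and the ambient curvature prevents the Euclidean reduction to second order. To our knowledge, the answer was not known for any $p\in(0,1)$ in these dimensions.

This paper answers the question for all $p$ and $n$. Section 2 derives the Euler--Lagrange equation, shows that closed solutions require $p\in(0,1)$, and records the duality $p\leftrightarrow1-p$. Section 3 contains the main results. The only closed critical points are the spheres of Euclidean radius $\sqrt{1-p}$ (Theorem \ref{classification}). Critical points at fixed volume are round if $1/(n+2)\leq p\leq1/2$, and also if $1/(n+2)\leq p<1$ and the multiplier is non-negative (Theorem \ref{rigidity}). In Section 4 we compute the second variation at the round solution, and we construct non-round critical points at fixed volume for every $0<p<1/(n+2)$ (Theorem \ref{sharp}). The consequences for the special cases above are collected in Appendix A.

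The proof uses a known infinitesimal Brunn--Minkowski inequality \cite{C,KM}, according to which a certain quadratic form has only one positive direction. The idea of testing such an inequality with the components of the position vector is due to Ivaki and Milman \cite{IM}, who applied it to second order equations in Euclidean space. For our fourth order equation this test leaves two curvature integrals undetermined. We eliminate them with two further applications of the inequality and a balancing formula which comes from the projective transformations of the sphere.

\section{Critical Hypersurfaces}

Let $\Sp^{n+1}\subset\mathbb{R}^{n+2}$, $n\geq1$, be the unit sphere, and let $X:\Sigma\longrightarrow\Sp^{n+1}$ be a smooth immersion of a closed connected $n$-manifold with unit normal $N$. The shape operator $A$ is defined by $dN=-dX\circ A$. Throughout the paper, $\Sigma$ is called \emph{convex} if $X$ is an embedding and $A$ is positive definite. When $n\geq2$ the first condition follows from the second, by the theorem of do Carmo and Warner \cite{dCW}.

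We denote by $\Omega$ the component of $\Sp^{n+1}\setminus\Sigma$ into which $N$ points. It is classical (see \cite{dCW} for $n\geq2$) that $\Omega$ is a convex body in an open hemisphere, and that each tangent great sphere touches $\Sigma$ at only one point. Put
$$K:=\det A\,,\qquad H:=\frac1n\tr A\,,\qquad R:=\frac1n\tr A^{-1}\,.$$
Since $A$ is positive definite, for every tangent vector $Y$ we have
\begin{equation}\label{pointwise}
HR\geq1\,,\qquad \frac1n\langle A^{-1}Y,Y\rangle\leq R\,|Y|^2\,.
\end{equation}
The operators $\nabla$, $\dv$ and $\Delta$ refer to the induced metric. Unless otherwise indicated, integrals are taken over $\Sigma$ with respect to its area element $d\sigma$.

Given $p\in\mathbb{R}$, we will always write
$$q:=1-p\,,\qquad f:=K^p\,,$$
so that the \emph{$p$-elastic energy} is $\En_p(\Sigma)=\int f$. Its first variation is conveniently expressed through the self-adjoint operator
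$$Lu:=\frac1n\dv\left(A^{-1}\nabla u\right)+Hu\,.$$
By the Codazzi equation, the Newton tensor $KA^{-1}$ is divergence free \cite{R1}. As $fA^{-1}=K^{-q}\,KA^{-1}$ and $\nabla f=pK^{-q}\nabla K$, integrating $p\dv(fA^{-1}Y)$ gives
\begin{equation}\label{parts}
q\int\langle A^{-1}\nabla f,Y\rangle=p\int f\tr\left(A^{-1}\nabla Y\right)
\end{equation}
for every tangent vector field $Y$.

\begin{prop}\label{variation} Let $\Sigma$ be convex. For a variation $\delta X=\phi N$,
$$\delta\En_p=-n\int\mathcal{E}_p\,\phi\,,\qquad\text{where}\quad\mathcal{E}_p:=qLf-pRf\,.$$
\end{prop}
\textit{Proof.} The standard formulas $\delta(d\sigma)=-nH\phi\,d\sigma$ and $\delta A=\nabla^2\phi+\phi(A^2+I)$ (see \cite{R1}) yield
$$\delta\En_p=p\int f\tr\left(A^{-1}\nabla^2\phi\right)+n\int(pR-qH)f\phi\,.$$
By \eqref{parts} with $Y=\nabla\phi$, the first term equals $-q\int\phi\dv(A^{-1}\nabla f)$. \hfill$\square$
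\\

The variation of the volume of $\Omega$ is $-\int\phi$. Hence $\Sigma$ is critical for $\En_p$ at fixed volume if and only if
\begin{equation}\label{EL}
qLf=pRf+\lambda
\end{equation}
for some constant $\lambda$, which we call the \emph{multiplier}. The unconstrained critical points are the solutions with $\lambda=0$, and we call them \emph{$p$-elastic hypersurfaces}. For $n=1$ they are the $p$-elastic curves of \cite{GPT}.

A geodesic sphere of radius $\rho\in(0,\pi/2)$ has principal curvatures $\kappa=\cot\rho$, and it satisfies \eqref{EL} with
\begin{equation}\label{spheres}
\lambda=\kappa^{np-1}\left(q\kappa^2-p\right).
\end{equation}
It is therefore $p$-elastic exactly when $\kappa^2=p/q$, that is, when its Euclidean radius $\sin\rho$ equals $\sqrt{1-p}$. This requires $p\in(0,1)$, and the same restriction holds in general.

\begin{prop}\label{restriction} If a convex $p$-elastic hypersurface exists, then $p\in(0,1)$.
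\end{prop}
\textit{Proof.} Integrating \eqref{EL} with $\lambda=0$ we get $q\int Hf=p\int Rf$. Both integrals are positive and $p+q=1$, so $p$ and $q$ are positive. \hfill$\square$
\\

The two halves of the interval $(0,1)$ are exchanged by polarity.

\begin{prop}\label{duality} If $X$ is a convex $p$-elastic hypersurface, then its Gauss map $N$ is a convex $(1-p)$-elastic hypersurface.
\end{prop}
\textit{Proof.} The map $N:\Sigma\longrightarrow\Sp^{n+1}$ is an immersion with unit normal $X$, shape operator $A^{-1}$ and area element $K\,d\sigma$. It is injective, because each tangent great sphere touches $\Sigma$ only once. Thus $N$ is convex, and
$$\En_{q}(N)=\int K^{-q}K\,d\sigma=\En_p(X)\,.$$
Passing to the Gauss map is an involution, so it identifies the variations of $X$ with those of $N$. \hfill$\square$

\section{Rigidity of Closed $p$-Elastic Hypersurfaces}

Let $\Sigma$ be convex, and consider the symmetric bilinear form
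$$Q(u,v):=\int u\,Lv=\int\left(Huv-\frac1n\langle A^{-1}\nabla u,\nabla v\rangle\right),\qquad Q(u):=Q(u,u)\,.$$
Embeddedness enters the estimates only through the next lemma. It is a special case of \cite[Theorem 3.1]{KM}, and we include the short proof.

\begin{lem}\label{lorentz} If $\int u=0$, then $Q(u)\leq0$. Consequently,
\begin{equation}\label{reverse}
Q(u)\,Q(v)\leq Q(u,v)^2
\end{equation}
whenever at least one of $Q(u)$, $Q(v)$ is non-negative.
\end{lem}
\textit{Proof.} Since $\int u=0$, there is a harmonic function $F$ on $\Omega$ with outer normal derivative $u$. Denote by $D$ the connection of $\Sp^{n+1}$. Reilly's formula \cite{R2} reads
$$-\int_\Omega\left(|D^2F|^2+n|DF|^2\right)=\int\left(nHu^2-2\langle\nabla u,\nabla F\rangle+\langle A\nabla F,\nabla F\rangle\right).$$
Completing the square, the right hand side is at least $nQ(u)$. This proves the first assertion.

If \eqref{reverse} failed, then $Q$ would be positive definite on the plane spanned by $u$ and $v$. That plane contains a non-zero function with vanishing integral, a contradiction. \hfill$\square$
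\\

From now on, $p\in(0,1)$ and $\Sigma$ is a convex solution of \eqref{EL}. For a unit vector $e\in\mathbb{R}^{n+2}$, consider the functions
$$x:=\langle X,e\rangle\,,\qquad y:=\langle N,e\rangle\,.$$
The vector $\nabla x$ is the tangential part of $e$, and
\begin{equation}\label{heights}
\nabla y=-A\nabla x\,,\qquad\nabla^2x=yA-xI\,,\qquad x^2+y^2+|\nabla x|^2=1\,.
\end{equation}
In particular, $Ly=-\frac1n\Delta x+Hy=x$. No sign will be required of $x$ or $y$.

We introduce two positive numbers which do not depend on $e$,
$$\En:=\int f\,,\qquad\theta:=\frac1{\En}\int Rf^2\,,$$
and four numbers which do,
\begin{align*}
a&:=Q(y)=\int xy\,,&\varepsilon&:=\frac{(n+2)p-1}{n}\int f\,|\nabla x|^2\,,\\
b&:=Q(fx,y)=\int fx^2\,,&\tau&:=\frac1n\int f^2\langle A^{-1}\nabla x,\nabla x\rangle\,.
\end{align*}
Observe that $\tau\geq0$, with equality only if $x$ is constant. Our aim is to find a vector $e$ for which $\tau=0$. The first step is to test the Euler--Lagrange equation with the functions $fx^2$, $x$ and $xy$.

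\begin{lem}\label{identities} For every unit vector $e$,
\begin{align}
q\,Q(fx)&=p\int Rf^2x^2+\lambda b-q\tau\,,\label{id1}\\
Q(qfx-\lambda y,1)&=p\int fy\,,\label{id2}\\
b&=p\,\En+\lambda a-\varepsilon\,.\label{id3}
\end{align}
\end{lem}
\textit{Proof.} Equation \eqref{EL} says that, for every function $\phi$,
\begin{equation}\label{weak}
q\,Q(f,\phi)=\int(pRf+\lambda)\phi\,.
\end{equation}
Expanding the gradients shows that $Q(fx)=Q(f,fx^2)-\tau$. Hence \eqref{id1} is \eqref{weak} with $\phi=fx^2$.

Next, \eqref{parts} with $Y=\nabla x$, together with \eqref{heights}, gives
$$q\,Q(f,x)=q\int Hfx-p\int f(y-Rx)\,.$$
Comparing with \eqref{weak}, we find $q\int Hfx-\lambda\int x=p\int fy$. This is \eqref{id2}, because $Q(fx,1)=\int Hfx$ and $Q(y,1)=\int x$.

Finally, $\nabla(xy)=y\nabla x-xA\nabla x$, so that
$$q\,Q(f,xy)=q\int Hfxy-\frac qn\int\langle A^{-1}\nabla f,y\nabla x\rangle+\frac qn\int\langle\nabla f,x\nabla x\rangle\,.$$
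We apply \eqref{parts} to the second integral and the divergence theorem to the third. From \eqref{heights},
$$\tr\left(A^{-1}\nabla(y\nabla x)\right)=ny(y-Rx)-|\nabla x|^2\,,\qquad\dv(x\nabla x)=nx(Hy-x)+|\nabla x|^2\,.$$
The terms with $H$ cancel, and we are left with
$$q\,Q(f,xy)=\int f\left(qx^2-py^2+\frac{p-q}n|\nabla x|^2+pRxy\right).$$
On comparing with \eqref{weak}, the terms with $R$ cancel as well. Thus
$$\lambda a=\int f\left(qx^2-py^2+\frac{p-q}n|\nabla x|^2\right),$$
and \eqref{id3} follows after substituting $y^2=1-x^2-|\nabla x|^2$. \hfill$\square$

\begin{rem} The function $xy$ is the normal speed of the projective transformations of $\Sp^{n+1}$ induced by stretching $\mathbb{R}^{n+2}$ along $e$. Hence \eqref{id3} is a balancing formula for the projective group. It is through this formula that the affine exponent $1/(n+2)$ appears.
\end{rem}

We write $\sum$ for the sum over the vectors $e$ of an orthonormal basis of $\mathbb{R}^{n+2}$. Pointwise, we have $\sum x^2=\sum y^2=1$, $\sum xy=0$ and $\sum\langle A^{-1}\nabla x,\nabla x\rangle=nR$. Therefore, using \eqref{id1} for the last equality,
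\begin{equation}\label{traces}
\sum a=0\,,\qquad\sum b=\En\,,\qquad\sum\tau=\theta\En\,,\qquad\sum q\,Q(fx)=\left((p-q)\theta+\lambda\right)\En\,.
\end{equation}

The next two lemmas bound $Q(fx)$ and $a$ from above. For the first one, we compare the function in \eqref{id2} with the constants.

\begin{lem}\label{first} For every unit vector $e$,
\begin{equation}\label{est1}
q\,Q(fx)\leq p^2\theta\En+(1+q)\lambda b-\lambda^2a-p\tau\,.
\end{equation}
Moreover, if $p\leq1/2$, then $\lambda\geq-q\theta$.
\end{lem}
\textit{Proof.} Put $v:=qfx-\lambda y$, so that
\begin{equation}\label{Qv}
Q(v)=q^2Q(fx)-2q\lambda b+\lambda^2a\,.
\end{equation}
Since $Q(1)=\int H>0$, we may apply \eqref{reverse} to $v$ and $1$. By \eqref{id2}, the Cauchy--Schwarz inequality and $HR\geq1$,
\begin{equation}\label{Qvbound}
Q(v)\leq p^2\,\frac{\left(\int fy\right)^2}{\int H}\leq p^2\int\frac{f^2y^2}{H}\leq p^2\int Rf^2y^2\,.
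\end{equation}
The second inequality in \eqref{pointwise} gives $\int Rf^2|\nabla x|^2\geq\tau$. Hence, by \eqref{heights} and \eqref{id1},
$$p^2\int Rf^2y^2\leq p^2\left(\theta\En-\int Rf^2x^2-\tau\right)=p^2\theta\En-pq\,Q(fx)+p\lambda b-p\tau\,.$$
Combining the last three displays, and using $q^2+pq=q$ and $p+2q=1+q$, we obtain \eqref{est1}.

For the second statement, sum \eqref{Qvbound} over an orthonormal basis. By \eqref{Qv} and \eqref{traces}, this yields $q(p-q)\theta-q\lambda\leq p^2\theta$, that is,
$$-q\lambda\leq\left(q^2+p(p-q)\right)\theta\,.$$
If $p\leq q$, the right hand side is at most $q^2\theta$. \hfill$\square$

\begin{lem}\label{second} Assume that $\lambda\geq0$ or $p\leq1/2$, and put $\mu:=\theta+\lambda$. Then $\mu\geq p\theta>0$ and, for every unit vector $e$,
\begin{equation}\label{est2}
\mu a\leq q\,\En-\frac qp\,\varepsilon\,.
\end{equation}
\end{lem}
\textit{Proof.} Under either assumption $\lambda\geq-q\theta$, by Lemma \ref{first}, and so $\mu\geq p\theta$. From \eqref{weak} we also have $q\,Q(f)=(p\theta+\lambda)\En$.

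Suppose first that $Q(f)\geq0$ or $a\geq0$. Then \eqref{reverse} applies to $f$ and $y$, and
$$a\,Q(f)\leq Q(f,y)^2=\left(\int fx\right)^2\leq b\,\En\,.$$
In view of \eqref{id3}, this means that $(p\theta+\lambda)a\leq q(p\,\En+\lambda a-\varepsilon)$. After moving $q\lambda a$ to the left and dividing by $p$, we get \eqref{est2}.

In the remaining case, $Q(f)<0$ and $a<0$. Then $\lambda<0$, so $p\leq1/2$ by assumption. It follows that $(n+2)p-1\leq np$, and so $\varepsilon\leq p\,\En$ because $|\nabla x|\leq1$. Thus the right hand side of \eqref{est2} is non-negative, while its left hand side is negative. \hfill$\square$
\\

On a geodesic sphere, the vector $fX+\theta N$ is constant and points towards the center. This suggests using its components as test functions on an arbitrary solution.

\begin{thm}\label{rigidity} Let $n\geq1$ and $1/(n+2)\leq p<1$. Let $\Sigma\subset\Sp^{n+1}$ be a convex hypersurface which is critical for $\En_p$ at fixed volume, with multiplier $\lambda$. If $p\leq1/2$ or $\lambda\geq0$, then $\Sigma$ is a geodesic sphere.
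\end{thm}
\textit{Proof.} Consider the quadratic form on $\mathbb{R}^{n+2}$ given by
$$\mathcal{M}(e):=q\,Q\left(\langle fX+\theta N,e\rangle\right).$$
For a unit vector $e$, we have $\mathcal{M}(e)=q\,Q(fx)+2q\theta b+q\theta^2a$. Therefore, \eqref{traces} gives
$$\tr\mathcal{M}=\left((p-q)\theta+\lambda+2q\theta\right)\En=\mu\En\,.$$
By Lemma \ref{lorentz}, $\mathcal{M}$ is non-positive on the vectors orthogonal to $\int(fX+\theta N)$. Hence all of its eigenvalues, except perhaps the largest, are non-positive. We choose $e$ to be a unit eigenvector for the largest one, so that
\begin{equation}\label{lower}
\mathcal{M}(e)\geq\tr\mathcal{M}=\mu\En\,.
\end{equation}

We now estimate $\mathcal{M}(e)$ from above. Put
$$\Gamma:=(1+q)\lambda+2q\theta=(1+q)\mu-p\theta\,.$$
From \eqref{est1},
$$\mathcal{M}(e)\leq p^2\theta\En+\Gamma b+\left(q\theta^2-\lambda^2\right)a-p\tau\,.$$
We eliminate $b$ by means of \eqref{id3}. The coefficients of $\En$ and $a$ then become
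$$p^2\theta+p\Gamma=(1-q^2)\mu\,,\qquad\lambda\Gamma+q\theta^2-\lambda^2=q\mu^2\,,$$
respectively. Consequently,
$$\mathcal{M}(e)\leq(1-q^2)\mu\En+q\mu^2a-\Gamma\varepsilon-p\tau\,.$$
Since $\mu>0$, inequality \eqref{est2} gives $q\mu^2a\leq q^2\mu\En-q^2\mu\varepsilon/p$. Using also $1+q+q^2/p=1/p$, we arrive at
\begin{equation}\label{upper}
\mathcal{M}(e)\leq\mu\En-\frac{\mu-p^2\theta}{p}\,\varepsilon-p\tau\,.
\end{equation}
Here $\mu-p^2\theta>0$ by Lemma \ref{second}, and $\varepsilon\geq0$ because $p\geq1/(n+2)$. Comparing \eqref{lower} and \eqref{upper}, we conclude that $\tau=0$.

Thus $\langle X,e\rangle$ is constant, so $\Sigma$ is contained in a geodesic sphere. Being closed and of dimension $n$, it is the whole of that sphere. \hfill$\square$
\\

In the absence of a constraint, duality removes the lower bound on $p$ and the classification is complete.

\begin{thm}\label{classification} Let $n\geq1$ and $p\in\mathbb{R}$. A convex hypersurface of $\Sp^{n+1}$ is $p$-elastic if and only if $p\in(0,1)$ and it is a geodesic sphere of Euclidean radius $\sqrt{1-p}$.
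\end{thm}
\textit{Proof.} Let $\Sigma$ be convex and $p$-elastic. By Proposition \ref{restriction}, $p\in(0,1)$. If $p\geq1/2$, then $p>1/(n+2)$ and Theorem \ref{rigidity} applies with $\lambda=0$. If $p<1/2$, it applies to the Gauss map of $\Sigma$, by Proposition \ref{duality}. The Gauss image is then a geodesic sphere, and hence so is $\Sigma$. The value of the radius and the converse follow from \eqref{spheres}. \hfill$\square$

\begin{rem} Neither condition in our definition of convexity can be dropped. For $n=1$ there are the non-simple closed curves of \cite{GPT}. For $n\geq2$, the products $\Sp^k(1/\sqrt2)\times\Sp^{n-k}(1/\sqrt2)$, $1\leq k\leq n-1$, are embedded, have non-degenerate second fundamental form, and are critical for $\int|K|^{1/2}$ \cite{HV}.
\end{rem}

\begin{rem} Theorem \ref{rigidity} does not cover the constrained problem when $p\in(1/2,1)$ and $\lambda<0$. We do not know whether rigidity holds there in all dimensions.
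\end{rem}

\section{Stability and Bifurcation Analysis of Geodesic Spheres}

In this section we study \eqref{EL} near its round solutions, for $p\in(0,1)$. Let $\Sigma_\rho$ be the geodesic sphere of radius $\rho\in(0,\pi/2)$ about a fixed point, and let $\kappa=\cot\rho$. We identify $\Sigma_\rho$ with $\Sp^n$ through polar coordinates. The spherical harmonics of degree $k$ have eigenvalue $\Lambda_k:=k(k+n-1)$ on $\Sp^n$.

\begin{lem}\label{linearization} Let $\phi$ be a spherical harmonic of degree $k$. Under the variation $\delta X=\phi N$ of $\Sigma_\rho$,
$$\delta\mathcal{E}_p=\frac{(1+\kappa^2)f}{n\kappa^2}\,(n-\Lambda_k)\,P_k(\kappa)\,\phi\,,$$
where
$$P_k(\kappa):=q\kappa^2(1+np)+p(1-np)-pq(1+\kappa^2)\Lambda_k\,.$$
\end{lem}
\textit{Proof.} On $\Sigma_\rho$ we have $\Delta\phi=-(1+\kappa^2)\Lambda_k\phi$. Hence
$$\omega:=\delta(\tr A)=(1+\kappa^2)(n-\Lambda_k)\phi\,.$$
As $A=\kappa I$, it follows that $\delta H=\omega/n$, $\delta R=-\omega/(n\kappa^2)$ and $\delta f=pf\omega/\kappa$. Since $f$ is constant on $\Sigma_\rho$,
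$$\delta\mathcal{E}_p=q\left(\frac{\Delta(\delta f)}{n\kappa}+\kappa\,\delta f+f\,\delta H\right)-p\left(\frac{\delta f}{\kappa}+f\,\delta R\right)=\frac{f\omega}{n\kappa^2}\,P_k(\kappa)\,,$$
which is the stated formula. \hfill$\square$
\\

Together with Theorem \ref{classification}, this determines the stability of every convex $p$-elastic hypersurface.

\begin{prop}\label{stability} At a convex $p$-elastic hypersurface, the second variation of $\En_p$ is negative for every normal variation which is not induced by a rotation of $\Sp^{n+1}$. In particular, $\En_p$ has no convex local minimizers.
\end{prop}
\textit{Proof.} By Theorem \ref{classification}, the hypersurface is a geodesic sphere with $q\kappa^2=p$. There $P_k=p(2-\Lambda_k)$ and $(1+\kappa^2)/\kappa^2=1/p$. By Proposition \ref{variation} and Lemma \ref{linearization}, the spherical harmonics diagonalize the second variation, and in degree $k$,
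$$\delta^2\En_p[\phi]=-(\Lambda_k-n)(\Lambda_k-2)\int f\phi^2\,.$$
Since $\Lambda_0=0$ and $\Lambda_k\geq2(n+1)$ for $k\geq2$, this is negative unless $k=1$. The harmonics of degree one are the normal speeds of rotations. \hfill$\square$
\\

For $n=1$ and $\phi\equiv1$ the last formula gives $-2\En_p$, in agreement with \cite{GPT}. We finish by showing that the lower bound on $p$ in Theorem \ref{rigidity} cannot be improved in any dimension.

\begin{thm}\label{sharp} Let $n\geq1$ and $0<p<1/(n+2)$. Then there is a one-parameter family of convex hypersurfaces of $\Sp^{n+1}$, with non-constant Gauss--Kronecker curvature, which are critical for $\En_p$ at fixed volume and have positive multiplier.
\end{thm}
\textit{Proof.} As $\Lambda_2=2(n+1)$, we have
$$P_2(\kappa)=q\kappa^2\left(1-(n+2)p\right)-p\left(2n+1-(n+2)p\right).$$
This function has a simple zero at $\kappa_*=\cot\rho_*$, where
$$\kappa_*^2=\frac pq\cdot\frac{2n+1-(n+2)p}{1-(n+2)p}>\frac pq\,.$$
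Let $\lambda(\rho)$ be the multiplier \eqref{spheres} of $\Sigma_\rho$. The last inequality shows that $\lambda(\rho_*)>0$.

Fix $\alpha\in(0,1)$. Let $\mathcal{X}\subset\mathcal{C}^{4,\alpha}(\Sp^n)$ and $\mathcal{Y}\subset\mathcal{C}^{0,\alpha}(\Sp^n)$ be the subspaces of functions invariant under $O(n)\times O(1)$. They contain one line of spherical harmonics in each even degree, and none in odd degrees. For small $\phi\in\mathcal{X}$ and $\rho$ near $\rho_*$, the radial graph of $\rho-\phi$ is convex. Denote by $\mathcal{F}(\rho,\phi)\in\mathcal{Y}$ the function $\mathcal{E}_p-\lambda(\rho)$ on this graph. The map $\mathcal{F}$ is smooth and $\mathcal{F}(\rho,0)=0$.

By Lemma \ref{linearization}, $\partial_\phi\mathcal{F}(\rho,0)$ is a polynomial of degree two in the Laplacian of $\Sp^n$. It is therefore elliptic and formally self-adjoint. For even $k$ we have $\Lambda_k\neq n$, and $P_k(\kappa_*)$ is strictly decreasing in $k$. Consequently:
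\begin{enumerate}
\item The kernel of $\partial_\phi\mathcal{F}(\rho_*,0)$ is spanned by the invariant harmonic $\phi_2$ of degree two.
\item Its range is the $L^2$-orthogonal complement of $\phi_2$ in $\mathcal{Y}$, which has codimension one.
\item Since $P_2'(\kappa_*)\neq0$, the function $\partial_\rho\partial_\phi\mathcal{F}(\rho_*,0)\phi_2$ is a non-zero multiple of $\phi_2$, and so it is not in this range.
\end{enumerate}
These are the hypotheses of the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR}. It provides a curve $(\rho(t),\phi(t))$ of zeros of $\mathcal{F}$ with $\rho(0)=\rho_*$ and $\phi(t)=t\phi_2+o(t)$ in $\mathcal{X}$.

For small $t$ the corresponding graphs are convex and solve \eqref{EL} with $\lambda(\rho(t))>0$. They are smooth by Schauder theory. By the computation in Lemma \ref{linearization}, $f$ differs from a constant by $ct\phi_2+o(t)$ with $c\neq0$. Hence $K$ is not constant for small $t\neq0$. \hfill$\square$

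\section*{Appendix A. Applications to Special Cases}

We translate our results to the settings mentioned in the Introduction.

For $p=1/2$, Theorem \ref{classification} shows that $\Sp^n(1/\sqrt2)$ is, up to isometries, the only convex II-minimal hypersurface of $\Sp^{n+1}$ in the sense of \cite{HV}. By Theorem \ref{rigidity}, geodesic spheres are also the only convex critical points of the area of the second fundamental form at any fixed volume.

For $p=1/(n+2)$, the only convex equi-centro-affine extremal hypersurfaces of $\Sp^{n+1}$ in the sense of \cite{YQ} are the spheres of Euclidean radius $\sqrt{(n+1)/(n+2)}$. Moreover, geodesic spheres are the only convex critical points of the floating area at any fixed volume. This is the spherical counterpart of the classical theorem that ovaloids of constant affine mean curvature are ellipsoids. At this exponent $\varepsilon$ vanishes identically, and roundness is forced by the term $\tau$ in \eqref{upper} alone.

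For $n=1$, Theorem \ref{classification} says that every simple closed $p$-elastic curve in $\Sp^2$ with $p\in(0,1)$ is a circle, as the experiments in \cite{GPT} suggested. The Hopf torus \cite{Pi} over a closed curve of positive curvature is $p$-Willmore exactly when the curve is $p$-elastic \cite[Appendix B]{GPT}, and it is embedded exactly when the curve is simple. Hence, for $p\in(0,1)$, every embedded $p$-Willmore Hopf torus with positive mean curvature is a product of circles.

\end{document}
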